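\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\pcy}{\mathbf{PCY}}

\begin{document}

\title[Effective projectivity]{Effective projectivity for moduli of polarized Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A one-parameter family of Calabi-Yau varieties has many limits. The usual way to single out one of them, which goes back to Alexeev \cite{Ale02} and Hacking \cite{Hac04}, is to carry along an effective ample divisor $H$. The pair $(X,\epsilon H)$ is stable once $\epsilon$ is small enough, and one takes the limit among stable pairs.

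Koll\'ar and Xu \cite{KX20} studied this construction for all {\it polarized Calabi-Yau pairs} $(X,\Delta,H)$. Here $(X,\Delta)$ is a projective, semi-log-canonical (slc) pair with $K_X+\Delta\simq 0$, and $H$ is an effective, ample, $\q$-Cartier $\z$-divisor for which
$$
\lct(X,\Delta;H):=\sup\{\epsilon : (X,\Delta+\epsilon H)\mbox{ is slc}\}
$$
is positive. They proved that the moduli space $\pcy$ of these objects has projective irreducible components, and conjectured the same for the connected components.

The conjecture was settled by Birkar \cite{Bir23,Bir22}. Fix the dimension $d$, a rational number $c$ such that $\Delta$ is $c$ times a $\z$-divisor, and the degree $v=H^d$. By \cite[Thm.1.7]{Bir23}, a single $\epsilon>0$ works on the whole of the corresponding part $\pcy(d,c,v)$ of the moduli space. That proof gives no estimate for $\epsilon$ in terms of $v$. For K3 pairs of given degree the existence of a uniform $\epsilon$ is also shown in \cite{AET23}, and an example of Laza \cite{Laz16} forces $\epsilon\leq\frac18$ in degree 2. This leaves the following.

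\begin{ques}
How small does $\epsilon$ have to be, and which divisor classes are ample on the resulting moduli space?
\end{ques}

This note determines the order of magnitude of $\epsilon$ in every dimension. It does the same for the ample range in the span of two natural classes: the Hodge class $\lambda$, and the push-forward $\eta$ of $H^{d+1}$. Both are defined in Paragraph~\ref{defn}.

\begin{thm}\label{main}
For every $d$ and $c$ there is a $\delta=\delta(d,c)>0$ such that the following hold for every $v>0$.
\begin{enumerate}
\item For every member of $\pcy(d,c,v)$, the pair $(X,\Delta+\epsilon H)$ is stable whenever $0<\epsilon\leq \delta/v$. For each such rational $\epsilon$, this identifies $\pcy(d,c,v)$ with a projective subscheme of the moduli space of stable pairs.
\item The class $\lambda+\beta\eta$ is ample on $\pcy(d,c,v)$ for every rational $\beta$ with $0<\beta\leq \frac{\delta}{(d+1)v^2}$.
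\item Neither the exponent $1$ of $v$ in {\rm (1)}, nor the exponent $2$ in {\rm (2)}, can be lowered.
\end{enumerate}
\end{thm}

Projectivity by itself is Birkar's theorem; what is new is the dependence on $v$. The proof does not use \cite{Bir23,Bir22}, and it also identifies the constant.

Let $\mu_n$ be the smallest volume of a normal stable pair of dimension $n$ with {\it standard coefficients} $\frac12,\frac23,\frac34,\dots,1$. Thus $\mu_0=1$ and $\mu_1=\frac1{42}$. If $s_0,s_1,s_2,\ldots=2,3,7,43,\dots$ is Sylvester's sequence, then Koll\'ar's conjectural value \cite{Kol94} is $\mu_n=(s_0s_1\cdots s_{n+1})^{-n}$.

For a subset $\mathbf M\subset\pcy$, let $\epsilon(\mathbf M)$ be the infimum of $\lct(X,\Delta;H)$ over its members. This is the largest coefficient that can be used on all of $\mathbf M$. We consider the closures in $\pcy$ of three loci.
\begin{itemize}
\item $\mathbf K_v$: the pairs $(X,0,H)$, where $X$ is a K3 surface with Du~Val singularities and $H$ is a Cartier divisor whose class is primitive of degree $v$.
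\item $\mathbf T_v$: the pairs $(X,0,H)$, where $X$ is a smooth threefold, $K_X\sim 0$ and $H^3=v$.
\item $\mathbf H_{n,k}$: the pairs $\bigl(\p^n,\frac{n+1}{k}D,D\bigr)$, where $D$ is a smooth hypersurface of degree $k\geq n+2$, as in \cite{Hac04,DeV22}.
\end{itemize}

\begin{thm}\label{const}
Let $(X,\Delta,H)$ be a polarized Calabi-Yau pair of dimension $d$ such that $K_X+\Delta$ is Cartier.
\begin{enumerate}
\item We have $\lct(X,\Delta;H)\geq \mu_{d-1}/H^d$. Equality is attained for $d\leq 2$, and for every $d$ such that $\mu_{d-1}$ has its conjectural value.
\item If $d=2$ then also $\lct(X,\Delta;H)\geq 1/(3H^2+6)$.
\end{enumerate}
For the three compactifications above, the following hold.
\begin{enumerate}\setcounter{enumi}{2}
\item $\epsilon(\mathbf K_v)=1/(3v+6)$ for every even $v\geq 2$.
\item $\epsilon(\mathbf T_v)\geq 1/(126^2\,v)$.
\item $\mu_{n-1}\,k^{-n-1}\leq \epsilon(\mathbf H_{n,k})\leq C_n\,k^{-n-1}$, where $C_n$ depends only on $n$.
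\end{enumerate}
\end{thm}

For klt pairs the linear bound extends to all effective $\q$-divisors in the numerical class of $H$; see Corollary~\ref{alpha}. What is left undecided is described in Paragraph~\ref{open}.

We begin with the definitions and with the results that we quote. The base field is $\cc$, and $X$ is always connected.

\begin{say}[The moduli space and its two classes]\label{defn}
We follow \cite{KX20}, and refer to \cite{Kol13,Kol23} for the general theory. A projective slc pair $(X,B)$ is {\it stable} if $K_X+B$ is ample, and its {\it volume} is the top self-intersection of $K_X+B$. Stable pairs with fixed dimension, coefficients and volume have a projective coarse moduli space \cite{Kol23,HMX18,Fuj18,KP17}.

For rational $\epsilon>0$, the pairs $(X,\Delta+\epsilon H)$ with $\lct(X,\Delta;H)\geq\epsilon$, marked by $\Delta$ and $H$, form an open subset $\pcy_\epsilon$ of the moduli space of stable pairs. These spaces increase as $\epsilon$ decreases, and $\pcy$ is their union.

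Let $f:(X,\Delta,H)\to S$ be a stable family of polarized Calabi-Yau pairs of dimension $d$ over a normal variety. In particular $K_{X/S}+\Delta$ and $H$ are $\q$-Cartier. Some Cartier multiple of $K_{X/S}+\Delta$ is trivial on the generic fiber. On any other fiber it is numerically trivial and has a nonzero section, so it is trivial there as well. Hence it is a pull-back from $S$, and we define $\lambda$ and $\eta$ by
$$
K_{X/S}+\Delta\simq f^*\lambda\qtq{and}\eta=f_*\bigl(H^{d+1}\bigr).
$$
Ampleness of $\lambda+\beta\eta$ on the moduli space means ampleness on every normal projective $S$ whose moduli map is finite.

We use the theorem of Patakfalvi and Xu \cite[Thm.1.2]{PX17}. If $f:(X,B)\to S$ is a family of $d$-dimensional stable pairs over a normal projective variety, and every fiber is isomorphic to only finitely many others, then $f_*\bigl((K_{X/S}+B)^{d+1}\bigr)$ is ample.
\end{say}

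\begin{say}[Volumes and log discrepancies]\label{tools}
Let $\Phi\subset[0,1]\cap\q$ be a set that contains 1 and satisfies the descending chain condition (DCC). Let $D(\Phi)$ consist of the numbers $(n-1+b)/n\leq 1$, where $n\geq1$ is an integer and $b$ is a possibly empty sum of elements of $\Phi$. This is again a DCC set. For $\Phi=\{1\}$ we get $0$ and the standard coefficients.

By \cite[Thm.1.3]{HMX14}, the volumes of $n$-dimensional normal stable pairs with coefficients in $D(\Phi)$ have a positive minimum. Denote it by $\mu_n(\Phi)$.

Let $(Z,\Gamma_Z)$ be a normal stable pair of dimension $d$ with coefficients in $\Phi$. Let $F$ be an irreducible component of $\lfloor\Gamma_Z\rfloor$ with normalization $F^\nu$. By adjunction, $(K_Z+\Gamma_Z)|_{F^\nu}=K_{F^\nu}+\diff$, where $(F^\nu,\diff)$ is a stable pair with coefficients in $D(\Phi)$; see \cite[Sec.4]{HMX14}. Therefore
\begin{equation}\tag{\ref{tools}.1}
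\vol(F):=(K_Z+\Gamma_Z)^{d-1}\cdot F\ \geq\ \mu_{d-1}(\Phi).
\end{equation}

Next let $(X,\Delta)$ be a normal Calabi-Yau pair of dimension $d$ with coefficients in $\Phi$. For a divisor $E$ over $X$, we write $A(E)$ for its log discrepancy with respect to $(X,\Delta)$. It is well known that there is a $\gamma_d(\Phi)>0$ such that
\begin{equation}\tag{\ref{tools}.2}
A(E)=0\qtq{or}A(E)\geq\gamma_d(\Phi).
\end{equation}
To see this, suppose that we have pairs $(X_i,\Delta_i)$ and divisors $E_i$ with $0<A(E_i)<1$ strictly decreasing to 0. After a crepant modification the pairs are $\q$-factorial and dlt. Applying \cite[1.4.3]{BCHM} to the klt pair $(X_i,(1-\xi)\Delta_i)$ with $0<\xi\ll1$, we can extract $E_i$ and no other divisor. The crepant pull-back of $(X_i,\Delta_i)$ is then a log canonical Calabi-Yau pair in which $E_i$ has coefficient $1-A(E_i)$. All coefficients of these pairs lie in the DCC set $\Phi\cup\{1-A(E_j)\}_j$. By \cite[Thm.1.5]{HMX14}, only finitely many elements of a DCC set occur as coefficients of log canonical Calabi-Yau pairs of a given dimension. This is a contradiction.
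\end{say}

\begin{say}[Why boundedness does not give Theorem~\ref{main}]
In \cite{Bir23} one first shows that $|mH|$ is birational for a bounded $m$. The images lie in a bounded family. One resolves this family, and compares the singularities of $X$ with those of the resolution. The family changes with $v$, and there is no good control over the multiplicities of $H$ along the divisors that the resolution creates.

We keep the idea of a comparison with another birational model, but we use the log canonical model $Z$ of the open variety $X\setminus H$. It has two advantages.
\begin{itemize}
\item The threshold of $H$ is computed by a boundary divisor of $Z$, so the other divisors of a resolution can be ignored.
\item Every boundary divisor of $Z$ is a stable pair, so its degree is at least $\mu_{d-1}(\Phi)$. The total degree of $H$ on $Z$ is at most $v$.
\end{itemize}
Thus the multiplicities that matter are at most $v/\mu_{d-1}(\Phi)$.
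\end{say}

\begin{say}[Proof of Theorem~\ref{main}]\label{pf}
Let $\Phi$ be as in Paragraph~\ref{tools}, and let $(X,\Delta,H)$ be a polarized Calabi-Yau pair with coefficients in $\Phi$. Suppose first that $X$ is normal. Lemma~\ref{key} below, with $G=H$, gives a stable pair $(Z,\Gamma_Z)$ with coefficients in $\Phi$, and a component $F$ of $\lfloor\Gamma_Z\rfloor$ with $A(F)>0$, such that
\begin{equation}\tag{\ref{pf}.1}
\lct(X,\Delta;H)\geq \frac{A(F)\cdot\vol(F)}{H^d}.
\end{equation}
Together with (\ref{tools}.1) and (\ref{tools}.2), this shows that
\begin{equation}\tag{\ref{pf}.2}
\lct(X,\Delta;H)\geq \frac{\delta}{H^d},\qtq{where}\delta:=\gamma_d(\Phi)\cdot\mu_{d-1}(\Phi).
\end{equation}
If $X$ is not normal, then the threshold is the minimum of the thresholds on the components of the normalization, where the conductor is added to $\Delta$ with coefficient 1. Each component has degree at most $H^d$, so (\ref{pf}.2) still holds.

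Now let $\Phi$ consist of 1 and the multiples of $c$ in $[0,1]$, and fix a rational $0<\epsilon\leq\delta/v$. By (\ref{pf}.2), $\pcy(d,c,v)$ is contained in $\pcy_\epsilon$. So it is an open subset of the projective moduli space of stable pairs of volume $\epsilon^dv$ with the given dimension and coefficients. It therefore has finitely many irreducible components, and each of them is proper by \cite[Thm.2]{KX20}. Hence it is closed, which proves (1).

For (2), take a stable family $f:(X,\Delta,H)\to S$ with finite moduli map, and set $\epsilon=(d+1)v\beta\leq\delta/v$. By (1), $(X,\Delta+\epsilon H)\to S$ is a family of stable pairs. A divisor can be written as $cD+\epsilon H$, with $D,H$ effective $\z$-divisors, in only finitely many ways. So each fiber is isomorphic to only finitely many others, and
$$
f_*\bigl((f^*\lambda+\epsilon H)^{d+1}\bigr)=(d+1)\epsilon^dv\,\lambda+\epsilon^{d+1}\eta=(d+1)\epsilon^dv\,(\lambda+\beta\eta)
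$$
is ample by \cite{PX17}.

For (3), let $\mathcal E\to S$ be a non-isotrivial family of stable 1-pointed curves of genus 1 over a smooth projective curve. Its section $\sigma$ satisfies $\sigma^2=-\deg\lambda<0$. Fix an Abelian variety $V$ of dimension $d-1$ with an effective ample divisor $R$, and set $\theta=R^{d-1}$. On $\mathcal E\times V\to S$ take $\Delta=0$ and $H=k\sigma\times V+\mathcal E\times R$. The fibers have degree $v=dk\theta$ and threshold at most $1/k=d\theta/v$. Moreover
$$
\deg(\lambda+\beta\eta)=\Bigl(1-\beta\tbinom{d+1}{2}k^2\theta\Bigr)\deg\lambda,
$$
which is positive only if $\beta<\frac{2d\theta}{(d+1)v^2}$. Letting $k\to\infty$ gives (3). \qed
\end{say}

The extra divisor $G$ in the next lemma is needed only for Theorem~\ref{const}(4). Everywhere else $G=H$.

\begin{lem}\label{key}
Let $(X,\Delta,H)$ be a polarized Calabi-Yau pair of dimension $d$ with $X$ normal. Let $G\geq H$ be an ample $\q$-Cartier $\z$-divisor and $p:W\to X$ a log resolution of $(X,\Delta+G)$. Let $\Gamma$ be the boundary on $W$ in which the $p$-exceptional divisors and the components of $p^*G$ have coefficient $1$, and every other divisor has the same coefficient as in $\Delta$.

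Then $K_W+\Gamma$ is big, $(W,\Gamma)$ has a log canonical model $(Z,\Gamma_Z)$, and there is a component $F$ of $\lfloor\Gamma_Z\rfloor$ with $\ord_FH>0$ such that
$$
\lct(X,\Delta;H)=\frac{A(F)}{\ord_FH}\qtq{and}\ord_FH\cdot\vol(F)\leq H\cdot G^{d-1}.
$$
\end{lem}

Proof. Set $t=\lct(X,\Delta;H)$ and write $K_W+\Delta_W=p^*(K_X+\Delta)$. As $(X,\Delta+tH)$ is log canonical, we have $\Gamma\geq\Delta_W+tp^*H$. Thus $K_W+\Gamma$ is big.

We construct $Z$ in two steps. The boundary $B=p_*\Gamma$ is obtained from $\Delta+G$ by lowering the coefficients above 1 to 1, and $K_X+\Delta+G$ is $\q$-Cartier. In this situation \cite[Thm.1.1]{FH23} gives a log canonical modification. This is a projective birational morphism $\pi:X'\to X$ such that $(X',B')$ is log canonical and $K_{X'}+B'$ is $\pi$-ample, where $B'$ is the birational transform of $B$ plus the reduced exceptional divisor. The pairs $(X',B')$ and $(W,\Gamma)$ have the same log canonical ring, whatever the choice of $W$.

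Choose $N$ such that $L=K_{X'}+B'+N\pi^*G$ is ample. Every component of $\pi^*G$ has coefficient 1 in $B'$. So, for small rational $\xi>0$, the divisor $B''=B'-\xi N\pi^*G$ is effective and $(X',B'')$ is log canonical. For a general effective $L'\simq \xi L$ the pair $(X',B''+L')$ is log canonical too, and
$$
K_{X'}+B''+L'\simq(1+\xi)(K_{X'}+B').
$$
By \cite[Thm.1.5]{HH20}, a projective log canonical pair of this form, with $L'$ ample, has a good minimal model or a Mori fiber space. Bigness excludes the second case. Hence the log canonical ring is finitely generated, and $(Z,\Gamma_Z)$ exists.

Since $Z$ does not depend on $W$, we may assume that $q:W\to Z$ is a morphism. Set
$$
\Theta:=q^*(K_Z+\Gamma_Z)-p^*(K_X+\Delta).
$$
Then $\Theta\simq q^*(K_Z+\Gamma_Z)$ is nef and big. By the definition of a log canonical model,
\begin{equation}\tag{\ref{key}.1}
\Theta\leq\Gamma-\Delta_W,\quad\mbox{and the difference is $q$-exceptional.}
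\end{equation}

First we bound $\Theta$ from above. By (\ref{key}.1), $p_*\Theta\leq B-\Delta\leq G$. Since $\Theta$ is nef, the negativity lemma \cite[3.39]{KM98} for $p$ gives
\begin{equation}\tag{\ref{key}.2}
\Theta\leq p^*G.
\end{equation}
Write $q_*p^*H=\sum m_iF_i$ with $m_i=\ord_{F_i}H>0$. All the $F_i$ have coefficient 1 in $\Gamma_Z$. The divisors $p^*H$, $p^*G$ and $\Theta$ are nef, so we can replace the factors $\Theta$ by $p^*G$ one at a time to get
\begin{equation}\tag{\ref{key}.3}
\textstyle\sum_i m_i\vol(F_i)=p^*H\cdot\Theta^{d-1}\leq H\cdot G^{d-1}.
\end{equation}
The middle term is positive, because $p^*H$ and $\Theta$ are nef and big. In particular the sum is not empty.

Next we bound $\Theta$ from below. Let $t'=\min_i A(F_i)/m_i$; clearly $t\leq t'$. By (\ref{key}.1), the coefficient of $F_i$ in $q_*\Theta$ is $A(F_i)\geq t'm_i$. The other coefficients of $q_*\Theta$ are nonnegative since $\Gamma\geq\Delta_W$. Thus $q_*(\Theta-t'p^*H)\geq0$. Here $\Theta$ is $q$-trivial and $p^*H$ is nef, so the negativity lemma for $q$ gives
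\begin{equation}\tag{\ref{key}.4}
t'p^*H\leq\Theta.
\end{equation}
With (\ref{key}.1) this says that $\Delta_W+t'p^*H\leq\Gamma$. So $(X,\Delta+t'H)$ is log canonical and $t=t'$. Take for $F$ any $F_i$ at which the minimum is attained, and use (\ref{key}.3). \qed

\begin{say}[Proof of Theorem~\ref{const}]\label{pf2}
As in Paragraph~\ref{pf}, the lower bounds can be checked on the components of the normalization.

\medskip
{\it Parts (1) and (2).} If $K_X+\Delta$ is Cartier, then $\Gamma$ is reduced and $A(F)$ is a positive integer. So the inequality in (1) follows from (\ref{pf}.1) and (\ref{tools}.1).

For the equality, set $N=s_0\cdots s_d$ and consider the well known hypersurface (see for instance \cite{ETW22})
$$
X=\bigl(x_0^{s_0}+\cdots+x_d^{s_d}+y^N=0\bigr)\subset\p\bigl(N/s_0,\dots,N/s_d,1\bigr).
$$
It is well formed and quasi-smooth, and $K_X\sim0$ because $\sum 1/s_i=1-1/N$. The divisor $H=(y=0)$ is also quasi-smooth, so $\lct(X,0;H)=1$. Finally $H^d=N^{1-d}$, which is the conjectural value of $\mu_{d-1}$.

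Part (2) is Lemma~\ref{surf} below.

\medskip
{\it Limits.} The remaining parts use a standard observation. Let $(\mathcal X,\Delta,\mathcal H)$ be a stable family over a discrete valuation ring. Assume that $r\Delta$ is a $\z$-divisor, that the generic fiber is normal, and that $r(K+\Delta)\sim0$ on it. Then
\begin{equation}\tag{\ref{pf2}.1}
r(K_{X_0}+\Delta_0)\sim0\quad\mbox{on the special fiber $X_0$.}
\end{equation}
Indeed, $r(K_{\mathcal X}+\Delta)$ is linearly equivalent to a $\z$-divisor supported on $X_0$. This divisor is $\q$-Cartier and numerically trivial on $X_0$, so it is a multiple of $X_0$ by Zariski's lemma. As $X_0$ is reduced, the multiple is an integer, and the divisor is principal. Now restrict to $X_0$.

\medskip
{\it Part (3).} By (\ref{pf2}.1), $K_X$ is Cartier for every member of $\mathbf K_v$. Thus (2) gives $\epsilon(\mathbf K_v)\geq 1/(3v+6)$.

Conversely, take an elliptic K3 surface with a section $\sigma$ and a fiber $E$ of type $\mathrm{II}^*$, for example $y^2=x^3+z^5(z^7-1)$. For $k=\frac v2+1$, the divisor $H=\sigma+kE$ is nef, primitive and has degree $v$. Its support has simple normal crossings, and its largest coefficient is $6k=3v+6$. Contracting the curves orthogonal to $H$ gives a member of $\mathbf K_v$ with threshold $1/(3v+6)$.

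\medskip
{\it Part (4).} We use a theorem of Koll\'ar \cite{Kol94} (see also the introduction of \cite{AL19}): a normal stable surface pair $(S,B)$ with standard coefficients and $\lfloor B\rfloor\neq0$ has volume at least $1/42^2$.

Let $(X,0,H)$ be a member of $\mathbf T_v$. By (\ref{pf2}.1), $K_X$ is Cartier, so $A(F)\geq1$ and $\Gamma$ is reduced in Lemma~\ref{key}. We choose $G$ such that $\Gamma_Z$ has at least two components.

Suppose that $X$ is normal. On a smooth threefold with $K\sim0$, Riemann-Roch gives $h^0(2H)=2h^0(H)+H^3\geq 3$. By semicontinuity $|2H|$ moves on $X$ as well. Pick $H_1\in|2H|$ different from $2H$ and set $G=H+H_1$. The nonconstant function with divisor $H_1-2H$ has both a zero and a pole on $Z$, and these are components of $\Gamma_Z$.

Suppose that $X$ is not normal. Since $X$ is connected and $S_2$, each component of the normalization contains a divisor $S$ of the conductor. We work on such a component, with $G=H$. By (\ref{key}.2) and (\ref{key}.4), the effective divisor $\Theta-tp^*H$ does not contain the birational transform of $S$. So $\Theta$ is big on $S$, and $q$ does not contract it. Thus $S$ and $F$ are two components of $\Gamma_Z$.

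In both cases $q_*\Theta$ is an effective, ample, $\q$-Cartier divisor that is supported on $\Gamma_Z$ and contains $F$. If its support is $F$, then $F$ meets every other component of $\Gamma_Z$ in a curve. Otherwise $F$ meets some other component of $q_*\Theta$ in a curve, because the restriction of $q_*\Theta$ to a general hyperplane section of $Z$ is connected. Over such a curve the different has coefficient 1. Hence $\vol(F)\geq1/42^2$, and
$$
\ord_FH\leq42^2\,(H\cdot G^2)\leq 42^2\cdot9v=126^2\,v.
$$

\medskip
{\it Part (5).} Set $c=\frac{n+1}{k}<1$. Every member of $\mathbf H_{n,k}$ has $\Delta=cH$ and $H^n=k^n$, and $k(K_X+\Delta)$ is Cartier by (\ref{pf2}.1). So $A(F)\geq1/k$. Since $\Delta$ is supported on $H$, the boundary $\Gamma$ is reduced, and $\vol(F)\geq\mu_{n-1}$. The lower bound now follows from (\ref{pf}.1).

For the upper bound we may assume that $k$ is large. Identify the monomials of degree $k$ with the lattice points of the simplex $\Sigma=\{\alpha_i\geq0,\ \sum\alpha_i\leq k\}\subset\mathbb R^n$. Its barycenter is $b=\frac{k}{n+1}(1,\dots,1)$. Set $\ell=\lfloor\frac{k}{n(n+1)}\rfloor-1$, and use the coordinates given by the lattice basis
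$$
e_1,\quad e_2-\ell e_1,\quad\dots,\quad e_n-\ell e_{n-1}.
$$
The first of these coordinates is $w(\alpha)=\alpha_1+\ell\alpha_2+\cdots+\ell^{n-1}\alpha_n$. Let $Q$ be the smallest box, in these coordinates, that has integral vertices and contains $b$ in its interior. On $Q$ each coordinate differs from that of $b$ by at most 1. So $\sum|\alpha_i-b_i|\leq n(\ell+1)\leq\frac{k}{n+1}$ on $Q$, which shows that $Q\subset\Sigma$. Let $D$ be the hypersurface given by a general linear combination of the vertices of $Q$.

If $E_\rho$ is the toric divisor that corresponds to a primitive linear form $\rho$, then its log discrepancy with respect to $(\p^n,cD)$ is
$$
A(E_\rho)=c\bigl(\rho(b)-\min\nolimits_Q\rho\bigr)>0.
$$
On a toric resolution of the linear system, the birational transform of $D$ is smooth and transversal to the toric boundary. Thus $(\p^n,cD)$ is klt. As $D$ is a limit of smooth hypersurfaces, $(\p^n,cD,D)$ is in $\mathbf H_{n,k}$. For $\rho=w$ we have
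$$
A(E_w)\leq c\qtq{and}\ord_{E_w}D=\min\nolimits_Qw\geq\tfrac{k\ell^{n-1}}{n+1}-1.
$$
The quotient is $O(k^{-n-1})$, as required. \qed
\end{say}

For surfaces we sharpen (\ref{key}.3) by following the volume of $p^*H-uF$ as $u$ grows.

\begin{lem}\label{surf}
Let $(X,\Delta,H)$ be a polarized Calabi-Yau pair such that $X$ is a normal surface and $K_X+\Delta$ is Cartier. Then $\lct(X,\Delta;H)\geq1/(3H^2+6)$.
\end{lem}

Proof. Apply Lemma~\ref{key} with $G=H$, and set $a=A(F)$ and $m=\ord_FH$. The threshold is $a/m$ and $a\geq1$, so it is enough to prove that
\begin{equation}\tag{\ref{surf}.1}
H^2\geq\tfrac m3-2a.
\end{equation}
We view $F$ as a smooth curve on $W$. Let $D_Z$ be the different on $F$ that comes from $(Z,\Gamma_Z)$. Its coefficients are at most 1, and $\deg(K_F+D_Z)>0$. We use Mumford's pull-back and intersection numbers on normal surfaces \cite{Sak84}. So the contractions below need not be projective, and the divisors need not be $\q$-Cartier.

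\medskip
{\it Step 1: Zariski decompositions.} Let $Y$ be obtained from $W$ by contracting the $p$-exceptional curves other than $F$. Write the pull-back of $H$ to $Y$ as $mF_Y+H'$. Here $H'$ is an effective $\z$-divisor that has no component in common with $F_Y+\Delta_Y$, where $\Delta_Y$ is the birational transform of $\Delta$.

Let $\tau\geq m$ be the largest $u$ for which $(m-u)F_Y+H'$ is pseudo-effective. For $0\leq u\leq\tau$ let $P_u+N_u$ be its Zariski decomposition. The pull-back of $P_u$ to $W$ is the positive part of $p^*H-uF$. By \cite[Thm.6.4]{LM09} and \cite[Sec.2]{KLM12}, $N_u$ increases with $u$ and does not contain $F_Y$. By the same results, the function $\phi(u)=P_u\cdot F_Y$ is nonnegative and concave, and
\begin{equation}\tag{\ref{surf}.2}
H^2=2\int_0^\tau\phi(u)\,du.
\end{equation}

For $0<u<m$ let $Y\to Y_u$ be the contraction of $N_u$, and let $F_u,H'_u,\Delta_u$ be the images of $F_Y,H',\Delta_Y$. Then
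\begin{equation}\tag{\ref{surf}.3}
\phi(u)=(m-u)F_u^2+H'_u\cdot F_u\qtq{and}K_{Y_u}+\Delta_u\equiv(a-1)F_u.
\end{equation}
Away from the finitely many values where the support of $N_u$ changes, we have $\phi'(u)=-F_u^2$. Let $D_u$ be the different on $F$ of $(Y_u,F_u+\Delta_u)$. By (\ref{surf}.3),
$$
e(u):=\deg(K_F+D_u)=aF_u^2.
$$
The divisor $D_u$ is effective. At a point where its coefficient is less than 1, the pair is plt by inversion of adjunction. There $Y_u$ is a cyclic quotient of some order $n\geq1$ and the coefficient is $1-\frac1n$. Every other curve through such a point has intersection number at least $\frac1n$ with $F_u$. See \cite[Secs.2.2 and 3.3]{Kol13} for these facts.

\medskip
{\it Step 2: a curve meeting $F_u$.} We claim that if $e(u)<\frac1{42}$, then $H'_u$ has a component $C$ with $C\cdot F_u\geq\frac16$. If $-\frac1{30}<e(u)<0$, then it has one with $C\cdot F_u\geq\frac12$.

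Let $g:W\to Y_u$ be the contraction. The divisor $q^*(K_Z+\Gamma_Z)\leq K_W+\Gamma$ is nef, and $g_*\Gamma\leq F_u+\Delta_u+H'_u$. By the negativity lemma,
$$
q^*(K_Z+\Gamma_Z)\leq g^*(K_{Y_u}+F_u+\Delta_u+H'_u).
$$
The difference of the two sides does not contain $F$. Restricting to $F$ gives
\begin{equation}\tag{\ref{surf}.4}
D_Z\leq D_u+(g^*H'_u)|_F.
\end{equation}

Let $D^*$ be obtained from $D_u$ by lowering the coefficients above 1 to 1. It has standard coefficients and $\deg(K_F+D^*)<\frac1{42}$, hence $\deg(K_F+D^*)\leq0$. Write $n$ for the coefficient $1-\frac1n$, and $\infty$ for the coefficient 1. Then $D^*\leq D^+$, where either $F$ is elliptic and $D^+=0$, or $F\cong\p^1$ and $D^+$ has one of the types
$$
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
$$
If $-\frac1{30}<e(u)<0$, then one of the first two types can be used. Indeed, the only other possibilities for $D^*$ in negative degree are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, and for these $D_u=D^*$ and $e(u)\leq-\frac1{30}$.

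Since $\deg(K_F+D^+)=0<\deg(K_F+D_Z)$, there is a point $x\in F$ at which $D_Z$ has a larger coefficient than $D^+$. The coefficient of $D^+$ at $x$ is then less than 1. So $D_u$ agrees with $D^*$ at $x$, with coefficient $1-\frac1n$, where $n\leq6$ in general and $n\leq2$ for the first two types. By (\ref{surf}.4), $H'_u$ passes through the image of $x$. This proves the claim.

\medskip
{\it Step 3: small positive slopes.} Assume that $-\frac1{30}<e(u)<0$ for some $0<u<m$. Take $C$ as in Step~2 and set $M=(a+3)F_u+C$ on $Y_u$. Then
$$
M\cdot F_u\geq\tfrac12-\tfrac{a+3}{30a}\geq\tfrac12-\tfrac4{30}>\tfrac13.
$$
By adjunction $(K_{Y_u}+C)\cdot C\geq-2$. So (\ref{surf}.3) gives $C^2\geq-2-(a-1)\,C\cdot F_u$, and therefore $M\cdot C\geq4\,C\cdot F_u-2\geq0$. Thus $M$ is nef.

Set $u_1=m-a-3$. If $u_1\leq u$, then $\phi(u)\geq M\cdot F_u$ by (\ref{surf}.3), since $F_u^2<0$. If $u_1>u$, then $P_{u_1}$ is orthogonal to $N_u$. So it descends to $Y_u$, where it is the positive part of $(a+3)F_u+H'_u$. The positive part is the largest nef subdivisor, hence it is at least $M$. Both have coefficient $a+3$ along $F_u$, so $\phi(u_1)\geq M\cdot F_u$.

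In either case $\max\phi>\frac13$. By concavity and (\ref{surf}.2) we get $H^2\geq\tau\cdot\max\phi\geq\frac m3$, which implies (\ref{surf}.1).

\medskip
{\it Step 4: the remaining case.} Now $e(u)$ never lies in $(-\frac1{30},0)$. For all but finitely many $u\in(0,m)$ we have $\phi'(u)=-e(u)/a$, and there are three possibilities.
\begin{itemize}
\item If $e(u)\leq-\frac1{30}$, then $\phi(u)\geq\frac{u}{30a}$ by concavity.
\item If $0\leq e(u)<\frac1{42}$, then $\phi(u)\geq\frac16$ by (\ref{surf}.3) and Step~2.
\item If $e(u)\geq\frac1{42}$, then $\phi(u)\geq\frac{m-u}{42a}$ by concavity.
\end{itemize}
So the region under the graph of $\phi$ contains the rectangle $[0,m]\times[0,\frac16]$, except for its intersection with two triangles of height $\frac16$ and bases $5a$ and $7a$. By (\ref{surf}.2),
$$
H^2\geq2\Bigl(\frac m6-\frac{5a}{12}-\frac{7a}{12}\Bigr)=\frac m3-2a.
$$
This is (\ref{surf}.1). \qed

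\medskip

In applications $H$ often lies in a high multiple $|NL|$ of a polarization $L$. For klt pairs, the next result then replaces the degree $N^dL^d$ in (\ref{pf}.2) by $NL^d$. Equivalently, it bounds the $\alpha$-invariant of $L$ from below. This is the only place where we rely on \cite{Bir23}. The use of a Hilbert polynomial to find a section is the classical device of Shokurov and Koll\'ar.

\begin{cor}\label{alpha}
For $d$ and $\Phi$ as in Paragraph~\ref{tools} there is a $\delta'>0$ with the following property. Let $(X,\Delta)$ be a klt Calabi-Yau pair of dimension $d$ with coefficients in $\Phi$, and $L$ an ample $\q$-Cartier $\z$-divisor, not necessarily effective. Then $\lct(X,\Delta;D)\geq\delta'/L^d$ for every effective $\q$-Cartier $\q$-divisor $D\equiv L$.
\end{cor}

Proof. By \cite[Cor.1.4]{Bir23} there is an $r=r(d,\Phi)$ such that $|rL|$ gives a birational map. In particular $L^d\geq r^{-d}$. Let $p:W\to X$ be a log resolution of $\Delta$, $D$ and $L$ on which the moving part $M\leq rp^*L$ of $|rL|$ is free. With $\Delta_W$ as before, set
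$$
R=\bigl\lceil-\Delta_W+p^*(2L-D)\bigr\rceil.
$$
We have $-\Delta_W\equiv K_W$ and $2L-D\equiv L$. So Kawamata-Viehweg vanishing gives $h^0(R+jM)=\chi(R+jM)$ for $j\geq0$. This is a polynomial of degree $d$ in $j$, hence it is nonzero for some $0\leq j\leq d$. Choose a rational function $h$ with $\ddiv_W(h)+R+jM\geq0$, and set $H=\ddiv_X(h)+(2+jr)L$. Then $p^*H\geq 2p^*L-R$, so
$$
\ord_EH>\ord_ED-A(E)\quad\mbox{for every prime divisor $E\subset W$.}
$$
For divisors on $X$ the right hand side is at least $-1$. Thus the $\z$-divisor $H$ is effective, and $(X,\Delta,H)$ is a polarized Calabi-Yau pair. By (\ref{pf}.2),
$$
\frac{\ord_ED}{A(E)}<1+\frac{H^d}{\delta}\leq\Bigl(r^d+\frac{(2+dr)^d}{\delta}\Bigr)L^d.
$$
The threshold of $D$ is computed on $W$, so this proves the claim. \qed

\begin{say}[What remains open]\label{open}
The constants $\gamma_d(\Phi)$ and $\mu_{d-1}(\Phi)$ come from \cite{HMX14}, and we do not compute them in general. The example in Paragraph~\ref{pf2} shows that $\delta$ has to decay at least doubly exponentially with $d$. For $d\geq3$ the sharpness of the constant in Theorem~\ref{const}(1) is conditional on the value of $\mu_{d-1}$, and we have no exact formula like the one for $\epsilon(\mathbf K_v)$. We also do not know whether the bound $\delta'/(NL^d)$ for $H\in|NL|$ continues to hold at the non-klt limits of such pairs.
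\end{say}

\end{document}
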